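\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[letterpaper, left=2.5cm, right=2.5cm, top=2.5cm, bottom=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Extremal Square-free Words by Hand]{Extremal Square-free Words by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A square-free word is \emph{extremal} if every insertion of one letter creates a square. Grytczuk, Kordulewski, and Niewiadomski showed, with the help of a computer, that there are arbitrarily long extremal words on three letters. We give a short, self-contained proof that needs no computer. It iterates one binary substitution, and each extremal word it produces is a square with its last letter removed.
\end{abstract}

\maketitle

\section{Introduction}

A word $XX$, with $X$ non-empty, is called a \emph{square}, and a word none of whose factors is a square is called \emph{square-free}. By a classical theorem of Thue \cite{Thue}, three letters suffice to build square-free words of every length.

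Grytczuk, Kordulewski, and Niewiadomski \cite{GKN} call a square-free word $W$ over an alphabet $\mathbb A$ \emph{extremal} if $W'xW''$ contains a square whenever $x\in\mathbb A$ and $W=W'W''$. Here $W'$ or $W''$ may be empty. They found the example
$$H=\mathtt{abcabacbcabc\,b\,abcabacbcabc}$$
over $\mathbb A=\{\mathtt{a,b,c}\}$ and proved the following theorem.

\begin{theorem}\label{Main}
Over a $3$-letter alphabet there are extremal square-free words of arbitrarily large length.
\end{theorem}

Their proof concatenates twelve blocks of length $41$ along square-free walks in a digraph, and closes the two ends with two further words. The required properties of these fourteen words are checked by computer. Mol and Rampersad \cite{MR} refined the method, again using a computer, to find all lengths of ternary extremal words.

The proof in Section 2 uses instead the single substitution
$$\mathtt 0\mapsto\mathtt{0111},\qquad \mathtt 1\mapsto\mathtt{0110111},$$
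applied to binary codes of ternary words. It yields long squares that contain no shorter square. We delete the last letter of a suitable one, which leaves a word of the same shape $XxX$ as $H$. Putting the deleted letter at either end gives a long square, and every other insertion gives a square of length at most $12$. The only word whose square-freeness has to be inspected has $17$ letters. No outside result is used, not even Thue's theorem.

Several of the tools are borrowed. The binary code is due to Pansiot \cite{Pansiot}. The use of a substitution compatible with decoding comes from his work and that of Moulin Ollagnier \cite{MO} on Dejean's conjecture. Shur \cite{Shur} used the code to construct square-free circular words without a computer, and the codes of short squares listed below appear in his paper (see also \cite{CJ}). Petrova \cite{Petrova} constructed square-free words with no factor of the form $xyxzx$; their codes, like ours, are built from $\mathtt{011}$ and $\mathtt{0111}$. Finally, the observation that a factor $xyx$ obstructs the insertions next to it, which is one case of Lemma \ref{Inner}, appears in \cite{GKP}.

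\section{Proof of the main result}

Call a word over $\{\mathtt{a,b,c}\}$ \emph{proper} if any two adjacent letters in it are different. Words may be finite or \emph{two-sided}, that is, indexed by all integers. We write $U_i$ for the letter of $U$ at position $i$. The \emph{code} of a proper word $U$ is the binary word $Z$ given by
$$Z_i=\begin{cases}\mathtt 0&\text{if }U_i=U_{i+2},\\ \mathtt 1&\text{if }U_i\neq U_{i+2}.\end{cases}$$
Thus a word of length $\ell\geq2$ has a code of length $\ell-2$. The digit $Z_i$ tells how to pass from the pair $U_iU_{i+1}$ to the pair $U_{i+1}U_{i+2}$: the digit $\mathtt 0$ sends $xy$ to $yx$, and the digit $\mathtt 1$ sends $xy$ to $yz$, where $z$ is the third letter. Both maps permute the six pairs of distinct letters. So every binary word is the code of a proper word, which is unique up to renaming the letters. For instance, we have the following codes of squares:
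\begin{equation}\label{Squares}
\begin{array}{c|c|c|c|c}
\text{code}&\mathtt{00}&\mathtt{1111}&\mathtt{010101}&\mathtt{1011011011}\\ \hline
\text{word}&\mathtt{ab\,ab}&\mathtt{abc\,abc}&\mathtt{abac\,abac}&\mathtt{abcbac\,abcbac}
\end{array}
\end{equation}

Define two \emph{blocks} by
$$f(\mathtt 0)=\mathtt{0111},\qquad f(\mathtt 1)=\mathtt{0110111}.$$
The block $f(d)$ acts on pairs exactly as the digit $d$ does. Indeed, starting from $\mathtt{ab}$, the codes $\mathtt 0$ and $f(\mathtt 0)$ give $\mathtt{aba}$ and $\mathtt{abacba}$, which both end in $\mathtt{ba}$, while $\mathtt 1$ and $f(\mathtt 1)$ give $\mathtt{abc}$ and $\mathtt{abacbcabc}$, which both end in $\mathtt{bc}$.

Let $U$ be a proper two-sided word with code $Z$. Put
$$Y=\cdots f(Z_{-1})f(Z_0)f(Z_1)\cdots,$$
and let $n_i$ be the position at which the block $f(Z_i)$ starts, with $n_0=0$. The \emph{successor} of $U$ is the proper word $V$ with code $Y$ and with $V_0V_1=U_0U_1$. By the previous paragraph,
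\begin{equation}\label{Pairs}
V_{n_i}V_{n_i+1}=U_iU_{i+1}\quad\text{for all }i.
\end{equation}
The word $Y$ contains none of $\mathtt{00}$, $\mathtt{010}$, $\mathtt{1111}$, and the factor $\mathtt{111}$ occurs in it exactly at the ends of blocks. Moreover,
\begin{equation}\label{Digits}
Y_{n_i+3}=1-Z_i\quad\text{and}\quad Y_{n_i-7}=1-Z_{i-1}\quad\text{for all }i.
\end{equation}
The first equality reads off the fourth digit of a block. The second holds because the seven digits before position $n_i$ are $\mathtt{111\,0111}$ if $Z_{i-1}=\mathtt 0$, and $\mathtt{0110111}$ if $Z_{i-1}=\mathtt 1$.

For $p\geq3$, say that a two-sided word $U$ is \emph{$p$-good} if $U_{i+p}=U_i$ for all $i$ and $U$ contains no square of length less than $2p$. Such a word is proper. The next result supplies good words with large periods.

\begin{theorem}\label{Good}
The successor of a $p$-good word is $q$-good for some $q\geq4p$.
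\end{theorem}

\begin{proof}
Let $U$ be $p$-good, keep the notation above, and put $q=n_p\geq 4p$. Since $Z$ has period $p$, we have $n_{i+p}=n_i+q$ for all $i$, and $Y$ has period $q$. By \eqref{Pairs}, $V_qV_{q+1}=V_0V_1$, so $V$ has period $q$ as well.

Suppose that $V$ contains a square $XX$, where $X$ has length $\ell<q$. As $V$ is proper, $\ell\geq2$. The code of $XX$ has the form $BGB$, where $B$ is the code of $X$ and $G$ consists of two digits.

\smallskip
\emph{Case 1: $B$ does not contain $\mathtt{111}$.} Then every occurrence of $\mathtt{111}$ in $BGB$ meets $G$. Distinct occurrences are separated by a $\mathtt 0$, so there is at most one. Hence $BGB$ is a factor of $\mathtt{11}\,\alpha\,\mathtt{111}\,\beta\,\mathtt{11}$ for some $\alpha,\beta\in\{\mathtt{0},\mathtt{0110}\}$. All four of these words are factors of $\mathtt{11\,0110\,111\,0110\,11}$, which is the code of
$$R=\mathtt{abcacbabcabacbcab}.$$
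So $R$ contains $XX$, up to renaming the letters. The code of $R$ avoids $\mathtt{00}$ and $\mathtt{1111}$, which excludes $\ell=2$ and $\ell=3$. The only repeated factors of $R$ of length at least $4$ are $\mathtt{abca}$ (at positions $1$ and $7$) and $\mathtt{bcab}$ (at positions $8$ and $14$), which excludes $\ell\geq4$.

\smallskip
\emph{Case 2: $B$ contains $\mathtt{111}$.} Let $I$ be the interval of $\ell-2$ positions of $Y$ occupied by the first copy of $B$. Then $Y_m=Y_{m+\ell}$ for all $m\in I$. Corresponding occurrences of $\mathtt{111}$ in the two copies of $B$ both end a block. So there are $i$ and $t\geq1$ such that $n_i-1\in I$ and $n_{i+t}=n_i+\ell$. Since $\ell<q$, we have $t<p$. The pair $V_{n_i}V_{n_i+1}$ lies in the first copy of $X$, so \eqref{Pairs} gives $U_iU_{i+1}=U_{i+t}U_{i+t+1}$.

Extend $\{i,i+1\}$ to a maximal interval $\{r,\dots,s+1\}$ of integers $m$ satisfying $U_m=U_{m+t}$. This interval has fewer than $t$ elements, because $U$ contains no square of length $2t$. Hence
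$$r\leq i\leq s\quad\text{and}\quad s+3\leq r+t.$$
We have $Z_m=Z_{m+t}$ for $r\leq m<s$. The corresponding blocks have equal lengths, so $n_{r+t}=n_r+\ell$ and $n_{s+t}=n_s+\ell$.

By maximality, $Z_{r-1}\neq Z_{r-1+t}$ and $Z_s\neq Z_{s+t}$. In view of \eqref{Digits}, this means that $Y_m\neq Y_{m+\ell}$ for $m=n_r-7$ and for $m=n_s+3$. The interval $I$ avoids these two positions and contains $n_i-1$, so it lies strictly between them. Therefore
$$\ell-2\leq n_s-n_r+9.$$
But every block has at least four digits, and so
$$\ell=n_{r+t}-n_r\geq n_{s+3}-n_r\geq n_s-n_r+12,$$
a contradiction.
\end{proof}

We now turn to insertions, beginning with those inside a word.

\begin{lemma}\label{Inner}
Let $W$ be a finite proper word whose code $K$ begins with $\mathtt{111011011}$, ends with $\mathtt{101101110}$, and contains none of $\mathtt{00}$, $\mathtt{010}$, $\mathtt{1111}$. Then inserting any letter between two adjacent letters of $W$ creates a square.
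\end{lemma}

\begin{proof}
Between adjacent letters $x$ and $y$, only the third letter $z$ needs to be considered. Attach each digit of a code to the middle one of the three letters that define it. Thus a letter carries $\mathtt 0$ if its two neighbours are equal and $\mathtt 1$ if they differ, while the first and last letters carry nothing. After the insertion, $z$ carries $\mathtt 1$, the digits of $x$ and $y$ (where present) are flipped, and no other digit changes. We show that the new code contains one of the codes in \eqref{Squares}.

For the first two and the last two gaps between letters of $W$, this is seen directly:
$$
\begin{array}{l|l|l}
\text{gap}&\text{old code}&\text{new code}\\ \hline
\text{first}&\underline{\mathtt{1}}\mathtt{11011011}\cdots&\underline{\mathtt{10}}\mathtt{11011011}\cdots\\
\text{second}&\underline{\mathtt{11}}\mathtt{101}\cdots&\underline{\mathtt{010}}\mathtt{101}\cdots\\
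\text{second to last}&\cdots\mathtt{1011011}\underline{\mathtt{10}}&\cdots\mathtt{1011011}\underline{\mathtt{011}}\\
\text{last}&\cdots\mathtt{11}\underline{\mathtt{0}}&\cdots\mathtt{11}\underline{\mathtt{11}}
\end{array}
$$
At any other gap, both $x$ and $y$ carry digits, and neither digit is the first or last one of $K$. By the assumptions, every $\mathtt 0$ in $K$ except the final one has $\mathtt{11}$ on both sides. So if the two digits are $\mathtt{01}$ or $\mathtt{10}$, the change is
$$\mathtt{11}\underline{\mathtt{01}}\to\mathtt{11}\underline{\mathtt{110}}\qquad\text{or}\qquad\underline{\mathtt{10}}\mathtt{11}\to\underline{\mathtt{011}}\mathtt{11},$$
and $\mathtt{1111}$ appears. If the two digits are $\mathtt{11}$, then they have a $\mathtt 0$ on at least one side, because $K$ avoids $\mathtt{1111}$. They turn into $\mathtt{010}$, and $\mathtt{00}$ appears.
\end{proof}

It remains to cut a good word in the right place.

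\begin{lemma}\label{Cut}
Let $U$ be a proper two-sided word whose code contains $\mathtt{111}$. If its successor $V$ is $q$-good, with $q\geq12$, then $V$ has an extremal factor of length $2q-1$.
\end{lemma}

\begin{proof}
Both blocks end in $\mathtt 1$, so the code $Y$ of $V$ contains the factor
$$\mathtt 1f(\mathtt 1)f(\mathtt 1)f(\mathtt 1)=\mathtt{101101110}\cdot\mathtt{110}\cdot\mathtt{1110110111}.$$
Let $k$ be the position at which the third part on the right-hand side starts, and put
$$W=V_kV_{k+1}\cdots V_{k+2q-2}.$$
This word is square-free, since its length is less than $2q$. Its code is $K=Y_k\cdots Y_{k+2q-4}$. As $Y$ has period $q$, the last nine digits of $K$ are $Y_{k-12}\cdots Y_{k-4}=\mathtt{101101110}$. Also, $K$ begins with $\mathtt{111011011}$ and, like $Y$, avoids $\mathtt{00}$, $\mathtt{010}$, $\mathtt{1111}$. So Lemma \ref{Inner} covers all insertions inside $W$.

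Adding a letter at an end of $W$ either doubles a letter or gives a proper word with code $\mathtt 1K$, $K\mathtt 0$, $\mathtt 0K$, or $K\mathtt 1$. The first of these codes begins with $\mathtt{1111}$ and the second ends with $\mathtt{00}$, so both give squares by \eqref{Squares}. Since $Y_{k-1}=\mathtt 0$ and $Y_{k+2q-3}=Y_{k-3}=\mathtt 1$, the other two are the codes of $V_{k-1}W$ and $WV_{k+2q-1}$. These words are squares, because they have length $2q$ and period $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The word $\cdots\mathtt{abcabcabc}\cdots$ is $3$-good, and its code is $\cdots\mathtt{111}\cdots$. Take its successor, then the successor of that word, and so on. By Theorem \ref{Good}, the $j$-th successor is $q_j$-good for some $q_j\geq3\cdot4^j$. The codes of all these words contain $\mathtt{111}$, since both blocks do. By Lemma \ref{Cut}, there is an extremal word of length $2q_j-1$ for every $j\geq1$.
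\end{proof}

\section{Discussion}

The construction is explicit. The period $q_j$ is three times the length of the $j$-th iterate of $f$ on $\mathtt 1$, so the extremal words obtained have lengths $41,257,1589,\dots$. The first of them is
$$\mathtt{abcabacbcabcbacabcac\,b\,abcabacbcabcbacabcac}.$$
The starting word was chosen only for convenience. Any good word could replace it, since after one step the code contains $\mathtt{111}$.

Mol and Rampersad \cite{MR} proved the stronger statement that ternary extremal words exist in every length from $87$ on. Our argument does not recover this, since all its words have odd length. It would be interesting to reach all large lengths without a computer.

The proof relies on there being just one candidate letter for each inner gap, which is special to three letters. For larger alphabets the picture changes. Hong and Zhang \cite{HZ} showed that there are no extremal words on $17$ or more letters, and Hng and Rathke \cite{HR} lowered this bound to $5$. To our knowledge, the conjecture of \cite{GKN} that there are none on four letters is still open.

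\end{document}
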